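\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aloc}{\mathcal A^+_{\rm loc}}
\newcommand{\Ducp}{\mathbb D^{ucp}}

\title{A short proof of the chain rule\\ for weak Dirichlet processes with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bandini and Russo which expands $F(t,X_t)$ when $F$ is of class $C^{0,1}$ and $X$ is a c\`adl\`ag weak Dirichlet process with finite quadratic variation. It rests on one elementary lemma, which computes the limit of the regularized quadratic variation against a weight depending on both ends of the increment. Taylor's formula of order one then gives the orthogonality of the remainder, and Taylor's formula of order two gives the It\^o formula for $C^{1,2}$ functions. All the conclusions of the theorem are obtained under its original assumptions.
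\end{abstract}

\noindent{\bf Key words:} Weak Dirichlet processes; Calculus via regularization; Quadratic variation; It\^o formula; Random measure.

\noindent{\small\textbf{MSC 2020:} 60H05; 60G57; 60G44}

\section{Introduction}

This paper gives a simpler proof of the $C^{0,1}$ chain rule for c\`adl\`ag weak Dirichlet processes, Theorem 5.15 in \cite{BR1}.

A weak Dirichlet process is a local martingale $M$ plus an adapted process $A$ whose covariation with each continuous local martingale vanishes. Covariations are taken in the sense of calculus via regularization \cite{RV}, the counterpart of F\"ollmer's calculus along partitions \cite{Fo}. Continuous weak Dirichlet processes were introduced in \cite{ER}, and their stability under $C^{0,1}$ maps was proved in \cite{GR}. Jumps were first allowed in \cite{CJMS}, under a finite energy assumption. For a general c\`adl\`ag weak Dirichlet process $X=M+A$ with finite quadratic variation, Bandini and Russo \cite{BR1} expanded $F(t,X_t)$ into explicit integrals and a remainder $\Gamma^F$. They showed that $\Gamma^F$ is orthogonal to continuous local martingales, continuous in $F$, predictable when $A$ is predictable, and given by an It\^o formula when $F\in C^{1,2}$.

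The long part of their proof is the passage to the limit in the regularized integrals. One first finds the limit of the quadratic variation against a weight $g_s$ depending on the left end of the increment (Lemma A.5 in \cite{BR1}, through the Portmanteau theorem and a Dini type lemma). A Taylor remainder is not of this form. To control it, one removes neighborhoods of the largest jumps, and estimates the integrals on them and on their complement by different means (Lemmas 2.11 and 2.12 in \cite{BR1}). This separation is carried out three times: for Lemma A.5, for the It\^o formula, and for orthogonality. Predictability is then deduced by smoothing $F$.

The last step has since been simplified. Bouchard and Vallet \cite{BV} avoid smoothing by truncating small jumps, and refer to the earlier arguments for orthogonality. In \cite{BR2}, which also extends stability to a weaker notion of finite quadratic variation, predictability is read directly on the jumps of the remainder. The separation argument is still the tool used for the limit theorems in \cite{BR3}.

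Let us describe what replaces it here. We keep Taylor's formula in its exact integral form, so that there is no remainder to estimate. The coefficient then depends on both ends $s$ and $u=(s+\eps)\wedge t$ of the increment. Lemma \ref{L_key} states that, for $V$ of finite quadratic variation, $Z$ c\`adl\`ag and $\varphi$ continuous,
\[
\frac1\eps\int_0^t\varphi(Z_s,Z_u)\,(V_u-V_s)^2\,ds\ \longrightarrow\ \int_{]0,t]}\varphi(Z_{r-},Z_r)\,d[V,V]_r .
\]
Its proof is short because both sides are continuous in $Z$ for the uniform norm when $V$ is kept fixed. So $Z$ may be taken to be a step function, and only the two weights $\one_{\{s\ge a\}}$ and $\one_{\{s<a\le u\}}$ have to be computed. The choice $V=X$ gives the It\^o formula, jump terms included. The choice $V=X\pm N$, with $N$ a continuous local martingale, gives orthogonality.

Several ingredients are borrowed. Approximating a one-point weight by step functions is a known device, see Lemma A.5 in \cite{BR1} and Section 6 in \cite{Hi}. The closest earlier statement to Lemma \ref{L_key} that we know is Lemma 2.7 in \cite{BR3}, which treats the weight arising in $[f(X),f(X)]$, $f\in C^1$, by the separation argument. Lemma \ref{L_semi} is due to Russo and Vallois \cite{RV}. The treatment of the time increment of $F$ in the proof of orthogonality follows \cite{GR,BR1}, the localization in Lemma \ref{L_comp} follows \cite{BR1}, and the argument for predictability is that of \cite{BR2}. All of these are proved below. We quote only textbook facts on c\`adl\`ag functions and semimartingales.

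Section \ref{S_prel} contains the notation and the two lemmas on regularization. The It\^o formula is proved in Section \ref{S_ito}, and Section \ref{S_rm} deals with the compensated jump integrals. Section \ref{S_wd} contains the chain rule, Theorem \ref{T_main}, and its version for special weak Dirichlet processes.

\section{Preliminaries on calculus via regularization with jumps}\label{S_prel}

We fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\P)$ satisfying the usual conditions. Indistinguishable processes are identified, semimartingales are c\`adl\`ag, and stopping times take values in $[0,T]\cup\{+\infty\}$. We write $\int_0^t$ for $\int_{]0,t]}$ and $\|\cdot\|$ for the uniform norm on $[0,T]$. The space $\Ducp$ of adapted c\`adl\`ag processes carries the topology of uniform convergence in probability (u.c.p.).

Set $E=[0,T]\times\R$. A function $F:E\to\R$ belongs to $C^{0,1}$ if $F$ and $\partial_xF$ are continuous, and to $C^{1,2}$ if $\partial_tF$ and $\partial^2_{xx}F$ are continuous too. Convergence in $C^{0,1}$ means locally uniform convergence of $F$ and $\partial_xF$.

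For a (random) function $R(s,u)$, $0\le s\le u\le T$, we put
\[
I_\eps[R](t)=\frac1\eps\int_0^tR\big(s,(s+\eps)\wedge t\big)\,ds,\qquad t\in[0,T].
\]
Inside $I_\eps[\,\cdot\,]$, the letters $s$ and $u$ always denote the first and the second variable, and $\delta Y$ stands for $Y_u-Y_s$. If $Y$ is c\`adl\`ag, a change of variable gives
\begin{equation}\label{E_tel}
I_\eps[\delta Y](t)=Y_t-\frac1\eps\int_0^\eps Y_{s\wedge t}\,ds\ \underset{\eps\to0}{\longrightarrow}\ Y_t-Y_0,\qquad\text{uniformly in }t.
\end{equation}

\begin{definition}
For c\`adl\`ag processes $H,X,Y$, the \textbf{forward integral} and the \textbf{covariation} are the u.c.p.\ limits
\[
\int_0^\cdot H_s\,d^-X_s=\lim_{\eps\to0}I_\eps[H_s\,\delta X],\qquad [X,Y]=\lim_{\eps\to0}I_\eps[\delta X\,\delta Y],
\]
when they exist. The process $X$ has \textbf{finite quadratic variation} if $[X,X]$ exists.
\end{definition}

These are the definitions of \cite{BR1}. The next lemma is the core of the paper.

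\begin{lemma}\label{L_key}
Let $V$ be a c\`adl\`ag process with finite quadratic variation. Then $[V,V]$ is nondecreasing and $\Delta[V,V]=(\Delta V)^2$. Moreover, for every c\`adl\`ag $E$-valued process $Z$ and every continuous $\varphi:E\times E\to\R$,
\begin{equation}\label{E_key}
I_\eps\big[\varphi(Z_s,Z_u)\,(\delta V)^2\big]\ \underset{\eps\to0}{\longrightarrow}\ \int_0^\cdot\varphi(Z_{r-},Z_r)\,d[V,V]_r\qquad\text{u.c.p.}
\end{equation}
\end{lemma}

\begin{proof}
Write $Q=[V,V]$, $Q_\eps=I_\eps[(\delta V)^2]$ and $Q_\eps[w]=I_\eps[w\,(\delta V)^2]$. Any sequence $\eps_n\to0$ has a subsequence along which $\|Q_\eps-Q\|\to0$ a.s. It is enough to argue along this subsequence, for a fixed $\omega$ such that the convergence holds. All the limits below are uniform in $t$.

\emph{Step 1: two elementary weights.} Let $0<\eps<a\le T$. We claim that
\begin{equation}\label{E_two}
Q_\eps[\one_{\{s<a\le u\}}]\to(\Delta V_a)^2\,\one_{[a,T]},\qquad
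Q_\eps[\one_{\{s\ge a\}}]\to(Q-Q_a)\,\one_{[a,T]}.
\end{equation}
All four functions vanish for $t<a$. For $t\ge a$, the first weight selects $s\in[a-\eps,a[$, and then $u\in[a,a+\eps[$. So $\delta V$ is uniformly close to $\Delta V_a$, which gives the first limit. Next, cutting $[0,t]$ at $a-\eps$ and at $a$, we have for $t\ge a$
\[
Q_\eps(t)=P_\eps+Q_\eps[\one_{\{s<a\le u\}}](t)+Q_\eps[\one_{\{s\ge a\}}](t),\qquad
P_\eps:=\frac1\eps\int_0^{a-\eps}(V_{s+\eps}-V_s)^2\,ds.
\]
Taking $t=a$ shows that $P_\eps\to Q_a-(\Delta V_a)^2$, and the second limit follows from the same identity. That limit is nonnegative and $Q\ge0=Q_0$, so $Q$ is nondecreasing. Finally,
\[
Q_\eps(a-)=P_\eps+\frac1\eps\int_{a-\eps}^a(V_{a-}-V_s)^2\,ds=P_\eps+o(1).
\]
Uniform convergence preserves left limits, hence $\Delta Q_a=(\Delta V_a)^2$.

\emph{Step 2: $Z$ is a step function.} Let $a_1<\dots<a_m$ be its jump times. When $u-s$ is smaller than the gaps between them, $]s,u]$ contains at most one $a_i$. Therefore
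\[
\varphi(Z_s,Z_u)=\varphi(Z_0,Z_0)+\sum_{i=1}^m\big(\alpha_i\,\one_{\{s\ge a_i\}}+\beta_i\,\one_{\{s<a_i\le u\}}\big),
\]
where $\alpha_i=\varphi(Z_{a_i},Z_{a_i})-\varphi(Z_{a_i-},Z_{a_i-})$ and $\beta_i=\varphi(Z_{a_i-},Z_{a_i})-\varphi(Z_{a_i-},Z_{a_i-})$. Letting $s\uparrow u=r$, we get the same expansion for $\varphi(Z_{r-},Z_r)$, with the indicators $\one_{\{r>a_i\}}$ and $\one_{\{r=a_i\}}$. Their $dQ$-integrals are the two limits in \eqref{E_two}. So \eqref{E_key} holds by linearity.

\emph{Step 3: general $Z$.} The path $Z$ is a uniform limit of c\`adl\`ag step functions $Z^k$ with finitely many jumps and with values in its range (\cite{Bi}, Section 12, Lemma 1). As $\varphi$ is uniformly continuous on compact sets,
\[
\eta_k:=\sup_{s,u}|\varphi(Z_s,Z_u)-\varphi(Z^k_s,Z^k_u)|\to0 .
\]
Replacing $Z$ by $Z^k$ changes the left-hand side of \eqref{E_key} by at most $\eta_k\|Q_\eps\|$, and the right-hand side by at most $\eta_kQ_T$. By Step 2, the upper limit of the uniform distance between the two sides is at most $2\eta_kQ_T$. It remains to let $k\to\infty$.
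\end{proof}

In particular $[V,V]=[V,V]^c+\sum_{r\le\cdot}(\Delta V_r)^2$, with $[V,V]^c$ continuous and nondecreasing.

We shall use the following classical facts about semimartingales $S,S'$.
\begin{itemize}
\item[(S1)] $\int_0^\cdot H^n\,dS\to\int_0^\cdot H\,dS$ u.c.p.\ if the predictable processes $H^n$ converge pointwise to $H$ and are dominated by a locally bounded predictable process (\cite{JS}, I.4.31), or if $H^n,H$ are adapted c\`agl\`ad and $H^n\to H$ u.c.p.\ (\cite{Pr}, Chapter II, Theorem 11).
\item[(S2)] The classical bracket $SS'-S_0S'_0-\int_0^\cdot S_-\,dS'-\int_0^\cdot S'_-\,dS$ has finite variation and jumps $\Delta S\,\Delta S'$. For $H$ predictable and locally bounded, the bracket of $\int_0^\cdot H\,dS$ and $S'$ is the integral of $H$ against that of $S$ and $S'$. The bracket vanishes if $S'$ is a continuous local martingale and $S$ either has finite variation or is a purely discontinuous local martingale (\cite{JS}, I.4.45--I.4.55).
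\item[(S3)] A predictable local martingale is continuous (\cite{JS}, I.2.31).
\end{itemize}

\begin{lemma}\label{L_semi}
Let $S,S'$ be semimartingales and $H\in\Ducp$. Set $(m_\eps H)_r=\frac1\eps\int_{(r-\eps)^+}^rH_s\,ds$. Then
\begin{itemize}
\item[(i)] $I_\eps[H_s\,\delta S]=\int_0^\cdot m_\eps H\,dS$;
\item[(ii)] $\int_0^\cdot H_s\,d^-S_s=\int_0^\cdot H_{s-}\,dS_s$;
\item[(iii)] $[S,S']$ exists and is the classical bracket.
\end{itemize}
\end{lemma}

\begin{proof}
The process $m_\eps H$ is adapted, null at $0$ and absolutely continuous, with derivative $(H_r-H_{r-\eps}\one_{\{r>\eps\}})/\eps$. Integration by parts gives
\[
\int_0^tm_\eps H\,dS=\frac1\eps\Big(\int_{(t-\eps)^+}^tH_sS_t\,ds+\int_0^{(t-\eps)^+}H_sS_{s+\eps}\,ds-\int_0^tH_sS_s\,ds\Big),
\]
which is (i). For $r>0$ we have $(m_\eps H)_r\to H_{r-}$ and $|(m_\eps H)_r|\le\sup_{s<r}|H_s|$, so (S1) gives (ii). Item (iii) follows from \eqref{E_tel}, (ii) and the identity $\delta S\,\delta S'=\delta(SS')-S_s\,\delta S'-S'_s\,\delta S$.
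\end{proof}

\section{The It\^o formula for $C^{1,2}$ functions}\label{S_ito}

From now on $X$ is a c\`adl\`ag process with finite quadratic variation, and $Z_t=(t,X_t)$. For $F\in C^{0,1}$ we set
\[
W^F(s,x)=F(s,X_{s-}+x)-F(s,X_{s-})-x\,\partial_xF(s,X_{s-}).
\]
The following result is Theorem 3.1 in \cite{BR1}.

\begin{theorem}\label{T_ito}
Let $F\in C^{1,2}$. Then the forward integral below exists, the series converges absolutely, and
\begin{align*}
F(t,X_t)=F(0,X_0)&+\int_0^t\partial_tF(s,X_s)\,ds+\int_0^t\partial_xF(s,X_s)\,d^-X_s\\
&+\frac12\int_0^t\partial^2_{xx}F(s,X_s)\,d[X,X]^c_s+\sum_{0<s\le t}W^F(s,\Delta X_s).
\end{align*}
\end{theorem}

\begin{proof}
Put $D(s,u)=F(u,X_u)-F(s,X_u)$ and
\[
\psi\big((s,x),(u,y)\big)=\int_0^1(1-\theta)\,\partial^2_{xx}F\big(s,x+\theta(y-x)\big)\,d\theta .
\]
Taylor's formula reads
\begin{equation}\label{E_taylor2}
\partial_xF(s,X_s)\,\delta X=\delta\big(F(Z)\big)-D(s,u)-\psi(Z_s,Z_u)\,(\delta X)^2 .
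\end{equation}
We apply $I_\eps$ and pass to the limit in the three terms on the right. The first is given by \eqref{E_tel}. For the second, let $c$ bound $|\partial_tF|$ on $[0,T]\times[-\|X\|,\|X\|]$. Separating $s\le t-\eps$ from $s>t-\eps$, we get
\[
\Big\|I_\eps[D]-\int_0^\cdot\partial_tF(s,X_s)\,ds\Big\|\le2c\eps+\int_0^{T-\eps}\!\!\int_0^1\big|\partial_tF(s+\theta\eps,X_{s+\eps})-\partial_tF(s,X_s)\big|\,d\theta\,ds,
\]
which tends to $0$ by right-continuity and dominated convergence. By Lemma \ref{L_key}, the third term converges u.c.p.\ to
\[
\int_0^t\psi(Z_{r-},Z_r)\,d[X,X]_r=\frac12\int_0^t\partial^2_{xx}F(r,X_r)\,d[X,X]^c_r+\sum_{0<r\le t}W^F(r,\Delta X_r).
\]
Indeed, $\psi(Z_{r-},Z_r)=\frac12\partial^2_{xx}F(r,X_r)$ outside the countable set of jump times, and $\psi(Z_{r-},Z_r)(\Delta X_r)^2=W^F(r,\Delta X_r)$. The series converges absolutely because $\psi(Z_{r-},Z_r)$ is bounded on each path. Thus $I_\eps[\partial_xF(s,X_s)\,\delta X]$ converges u.c.p., and its limit is the stated one.
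\end{proof}

\section{Integrals related to the jump measure}\label{S_rm}

We now suppose $X$ adapted. Let $\mu^X=\sum_{s>0}\one_{\{\Delta X_s\neq0\}}\delta_{(s,\Delta X_s)}$ be its jump measure and $\nu^X$ the compensator. We write $U*\mu^X_t=\int_{]0,t]\times\R}U(s,x)\,\mu^X(ds\,dx)$, and similarly for $\nu^X$. The class of locally integrable adapted increasing processes is denoted by $\Aloc$. For a predictable field $U$ with $U(s,0)=0$, we recall the following from \cite{JS}, II.1.25--II.1.33.
\begin{itemize}
\item[(R1)] When defined, $U*(\mu^X-\nu^X)$ is the purely discontinuous local martingale, null at $0$, with jumps $U(t,\Delta X_t)-\hat U_t$, where $\hat U_t=\int_\R U(t,x)\,\nu^X(\{t\}\times dx)$ is predictable. It is linear in $U$. Its stochastic integral against a locally bounded predictable integrand $H$ is $(HU)*(\mu^X-\nu^X)$.
\item[(R2)] It is defined if $|U|*\mu^X\in\Aloc$. It then equals $U*\mu^X-U*\nu^X$, and $U*\nu^X$ is predictable with finite variation.
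\item[(R3)] It is defined if $U^2*\mu^X\in\Aloc$. If $\tau$ is a stopping time with $\E[U^2*\mu^X_{\tau\wedge T}]<\infty$, then, stopped at $\tau$, it is a martingale whose second moment is bounded by this expectation.
\end{itemize}

\begin{lemma}\label{L_comp}
For $F\in C^{0,1}$, let $U^F$ be either of the fields
\[
\big(F(s,X_{s-}+x)-F(s,X_{s-})\big)\one_{\{|x|\le1\}},\qquad x\,\partial_xF(s,X_{s-})\one_{\{|x|\le1\}} .
\]
Then $F\mapsto U^F*(\mu^X-\nu^X)$ is a well-defined continuous linear map from $C^{0,1}$ to $\Ducp$. If $F\in C^{1,2}$, then $|W^F|\one_{\{|x|\le1\}}*\mu^X\in\Aloc$.
\end{lemma}

\begin{proof}
The process $\Sigma=x^2\one_{\{|x|\le1\}}*\mu^X$ is finite by Lemma \ref{L_key}. Let $\tau_k=\inf\{t:|X_t|+\Sigma_t>k\}$. Almost surely $\tau_k=+\infty$ for large $k$. Moreover $\Sigma_{\tau_k\wedge T}\le k+1$, and $|X_{s-}|\le k$ for $0<s\le\tau_k$. For such $s$ we have $|U^F(s,x)|\le c_k(F)|x|\one_{\{|x|\le1\}}$, where $c_k(F)$ is the maximum of $|\partial_xF|$ on $[0,T]\times[-k-1,k+1]$. By (R3) the integral is defined, and Doob's inequality gives
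\[
\P\big(\|U^F*(\mu^X-\nu^X)\|>\alpha\big)\le\P(\tau_k<\infty)+(k+1)\,c_k(F)^2/\alpha^2,\qquad\alpha>0.
\]
Continuity follows by letting $F\to0$ and then $k\to\infty$. If $F\in C^{1,2}$, then $|W^F(s,x)|\le C_kx^2$ for $0<s\le\tau_k$ and $|x|\le1$, with $C_k$ deterministic. This proves the last assertion.
\end{proof}

\section{Weak Dirichlet processes}\label{S_wd}

\subsection{The chain rule for $C^{0,1}$ functions}

\begin{definition}
A process $A\in\Ducp$ is \textbf{orthogonal} if $[A,N]=0$ for each continuous local martingale $N$. A c\`adl\`ag \textbf{weak Dirichlet process} is a sum $X=M+A$ of a local martingale and an orthogonal process. It is \textbf{special} if $A$ can be chosen predictable.
\end{definition}

We can now prove Theorem 5.15 in \cite{BR1}.

\begin{theorem}\label{T_main}
Let $X=M+A$ be a c\`adl\`ag weak Dirichlet process with finite quadratic variation.
\begin{itemize}
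\item[(i)] For $F\in C^{0,1}$,
\begin{align}
F(t,X_t)={}&F(0,X_0)+\int_0^t\partial_xF(s,X_{s-})\,dM_s\nonumber\\
&+\big(F(s,X_{s-}+x)-F(s,X_{s-})\big)\one_{\{|x|\le1\}}*(\mu^X-\nu^X)_t\nonumber\\
&-x\,\partial_xF(s,X_{s-})\one_{\{|x|\le1\}}*(\mu^X-\nu^X)_t\nonumber\\
&+W^F\one_{\{|x|>1\}}*\mu^X_t+\Gamma^F_t,\label{E_main}
\end{align}
where $F\mapsto\Gamma^F$ is a continuous linear map from $C^{0,1}$ to $\Ducp$ such that
\begin{itemize}
\item[(a)] $[\Gamma^F,N]=0$ for each continuous local martingale $N$;
\item[(b)] $\Gamma^F$ is predictable whenever $A$ is.
\end{itemize}
\item[(ii)] For $F\in C^{1,2}$, all the terms below exist and
\begin{align}
\Gamma^F_t={}&\int_0^t\partial_tF(s,X_s)\,ds+\int_0^t\partial_xF(s,X_s)\,d^-A_s\nonumber\\
&+\frac12\int_0^t\partial^2_{xx}F(s,X_s)\,d[X,X]^c_s+W^F\one_{\{|x|\le1\}}*\nu^X_t.\label{E_gamma}
\end{align}
\end{itemize}
\end{theorem}

\begin{remark}
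By (a), $F(\cdot,X)$ is again a weak Dirichlet process. The factor $\frac12$ in \eqref{E_gamma} is omitted in the arXiv statement of Theorem 5.15 in \cite{BR1}. This is a misprint, as one sees with $F(t,x)=x^2$ and $X$ a Brownian motion.
\end{remark}

\begin{proof}
Set $Y=F(Z)$ and
\[
L^F=W^F\one_{\{|x|\le1\}}*(\mu^X-\nu^X),\qquad J^F=W^F\one_{\{|x|>1\}}*\mu^X .
\]
By Lemma \ref{L_comp}, the second and third lines of \eqref{E_main} are defined, and they add up to $L^F$. The process $J^F$ is a finite sum of jumps. Thus \eqref{E_main} amounts to the definition
\[
\Gamma^F=Y-Y_0-S^F,\qquad S^F:=\int_0^\cdot\partial_xF(s,X_{s-})\,dM_s+L^F+J^F .
\]
Each term is linear and continuous in $F$. This is clear path by path for $Y-Y_0$ and $J^F$. It follows from (S1) for the integral against $M$, and from Lemma \ref{L_comp} for $L^F$.

\smallskip
(a) Let $N$ be a continuous local martingale. By Lemma \ref{L_semi}(iii) and (S2), $[M,N]$ is continuous and
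\begin{equation}\label{E_SN}
[S^F,N]=\int_0^\cdot\partial_xF(r,X_{r-})\,d[M,N]_r .
\end{equation}
We must show that $[Y,N]$ exists and has the same value. Put $G(s,u)=F(u,X_s)-F(s,X_s)$ and
\[
\varphi\big((s,x),(u,y)\big)=\int_0^1\partial_xF\big(u,x+\theta(y-x)\big)\,d\theta,
\qquad\text{so that}\qquad
\delta Y=\varphi(Z_s,Z_u)\,\delta X+G(s,u).
\]

Since $[X,N]=[M,N]$, the processes $X\pm N$ have finite quadratic variation, equal to $[X,X]\pm2[M,N]+[N,N]$. We apply Lemma \ref{L_key} to $V=X+N$ and to $V=X-N$, and subtract:
\[
I_\eps\big[\varphi(Z_s,Z_u)\,\delta X\,\delta N\big]\ \longrightarrow\ \int_0^\cdot\varphi(Z_{r-},Z_r)\,d[M,N]_r\qquad\text{u.c.p.}
\]
This limit equals \eqref{E_SN}, because $[M,N]$ is continuous and the two integrands agree outside the jump times of $X$.

It remains to check that $I_\eps[G\,\delta N]\to0$ u.c.p. By uniform continuity of $F$ on compact sets, $\rho_\eps:=\sup_{0\le u-s\le\eps}|G(s,u)|\to0$. The process $H^\eps_s=G(s,(s+\eps)\wedge T)$ is adapted and c\`adl\`ag, and it coincides with $G(s,(s+\eps)\wedge t)$ for $s\le t-\eps$. Hence Lemma \ref{L_semi}(i) gives
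\[
\Big\|I_\eps[G\,\delta N]-\int_0^\cdot m_\eps H^\eps\,dN\Big\|\le4\rho_\eps\|N\| .
\]
As $\|m_\eps H^\eps\|\le\rho_\eps$, the stochastic integral tends to $0$ u.c.p.\ by (S1).

\smallskip
(b) We have $\Delta Y_t=\partial_xF(t,X_{t-})\Delta X_t+W^F(t,\Delta X_t)$. So, by (R1),
\[
\Delta\Gamma^F_t=\partial_xF(t,X_{t-})\,\Delta A_t+\int_{\{|x|\le1\}}W^F(t,x)\,\nu^X(\{t\}\times dx).
\]
If $A$ is predictable, so is this process, and so is $\Gamma^F=\Gamma^F_-+\Delta\Gamma^F$.

\smallskip
(ii) By Theorem \ref{T_ito} and Lemma \ref{L_semi}(ii), the forward integral against $A=X-M$ exists, and
\[
\int_0^\cdot\partial_xF(s,X_s)\,d^-X_s=\int_0^\cdot\partial_xF(s,X_{s-})\,dM_s+\int_0^\cdot\partial_xF(s,X_s)\,d^-A_s .
\]
By Lemma \ref{L_comp} and (R2),
\[
\sum_{0<s\le\cdot}W^F(s,\Delta X_s)=J^F+L^F+W^F\one_{\{|x|\le1\}}*\nu^X .
\]
Inserting these two identities in Theorem \ref{T_ito} gives \eqref{E_gamma}.
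\end{proof}

\subsection{The case of special weak Dirichlet processes}

The second chain rule of \cite{BR1}, Theorem 5.31 there, is a direct consequence. The argument for item (2) is again the inspection of jumps used in \cite{BR2}.

\begin{theorem}\label{T_special}
Let $X=M+A$ be a c\`adl\`ag special weak Dirichlet process with finite quadratic variation, with $A$ predictable. Write $M=M^c+M^d$, where $M^c$ is continuous and $M^d$ is purely discontinuous and null at $0$. Let $F\in C^{0,1}$ satisfy $|W^F|\one_{\{|x|>1\}}*\mu^X\in\Aloc$.
\begin{itemize}
\item[(1)] We have $F(\cdot,X)=M^F+A^F$, where $A^F$ is predictable, orthogonal and linear in $F$, and $M^F$ is the local martingale
\[
M^F=F(0,X_0)+\int_0^\cdot\partial_xF(s,X_{s-})\,dM_s+W^F*(\mu^X-\nu^X).
\]
\item[(2)] If in addition $|x|\one_{\{|x|>1\}}*\mu^X\in\Aloc$, then
\[
M^F=F(0,X_0)+\int_0^\cdot\partial_xF(s,X_s)\,dM^c_s+\big(F(s,X_{s-}+x)-F(s,X_{s-})\big)*(\mu^X-\nu^X).
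\]
\end{itemize}
\end{theorem}

\begin{proof}
(1) By \eqref{E_main} and (R2), the decomposition holds with $A^F=\Gamma^F+W^F\one_{\{|x|>1\}}*\nu^X$. The last term is predictable with finite variation, hence orthogonal by Lemma \ref{L_semi}(iii) and (S2). We conclude by Theorem \ref{T_main}(i).

(2) The integral $x*(\mu^X-\nu^X)$ is defined, by (R2) and Lemma \ref{L_comp} applied to $F(t,x)=x$. The purely discontinuous local martingale $M^d-x*(\mu^X-\nu^X)$ has the predictable jumps $\int_\R x\,\nu^X(\{t\}\times dx)-\Delta A_t$. It is therefore predictable, hence continuous by (S3), hence zero. By (R1),
\[
\int_0^\cdot\partial_xF(s,X_{s-})\,dM^d_s=x\,\partial_xF(s,X_{s-})*(\mu^X-\nu^X).
\]
We substitute this in (1). In the integral against the continuous local martingale $M^c$, we may replace $X_{s-}$ by $X_s$.
\end{proof}

\end{document}
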